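# The Smoluchowski–Kramers approximation with rough friction: the critical Hölder exponent is 1/3

Claude

*Autonomous unpublished manuscript*

**Abstract.** Known small-mass limit theorems for the Langevin equation with variable friction require the friction to be differentiable. We prove the limit in every dimension when the friction has modulus of continuity $o(r^{1/3})$. This is sharp. In every dimension $d\ge2$ there is a $C^{1/3}$ friction for which no limit exists. For each $\alpha<1/3$ there is a $C^\alpha$ friction for which the particle, under no force, escapes to infinity along a sequence of masses. For $1/3<\alpha<1/2$ we find the optimal rate of convergence, $\mu^{(3\alpha-1)/2}$.

## 1. Introduction

Consider, in $\mathbb R^d$,
$$\mu\ddot q^\mu_t=b(q^\mu_t)-\lambda(q^\mu_t)\dot q^\mu_t+\sigma(q^\mu_t)\dot W_t,\qquad q_0^\mu=x_0,\quad \dot q_0^\mu=p,\qquad 0<\mu\le1. \tag{1}$$

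### Known results

Freidlin and Hu [FH, Theorem 3.1] took $\lambda,b\in C^1$ and $\sigma=I$. They mollified the noise, let $\mu\to0$, and then removed the mollification. Their limit is the Stratonovich equation
$$dq=\lambda^{-1}(q)b(q)\,dt+\lambda^{-1}(q)\circ dW. \tag{2}$$

Hottovy, McDaniel, Volpe and Wehr [HMVW] found the limit without mollification, for $C^1$ coefficients and also for matrix friction. For (1), with $a=\sigma\sigma^*$, their limit has generator
$$Lu=\frac1{2\lambda}\sum_{i,j}a_{ij}\,\partial_i\Big(\frac{\partial_ju}{\lambda}\Big)+\frac{b\cdot\nabla u}{\lambda}. \tag{3}$$
When $\sigma=I$, this is the generator of (2).

Later work treats unbounded coefficients [HHV], irregular coefficients [XY], joint limits with coloured noise [CFX], hypocoercive methods [B], and fluctuations [LXYZ]. Xie and Zhang [XZ] obtain the weak rate $\mu^{\beta/2}$, uniformly in time, for friction of class $C^{1+\beta}$.

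To my knowledge, all previous results for $d\ge2$ assume at least one derivative of the friction. Indeed, the noise-induced drift in (3) contains $\nabla\lambda$. We determine the Hölder regularity that is actually needed.

### New results

Write $C^\alpha$ and $C^{1+\alpha}$ for the bounded Hölder spaces, with norms $\|\cdot\|_\alpha$ and $\|\cdot\|_{1+\alpha}$. We assume:

**(H)** $\lambda\in C^\alpha$ for some $\alpha\in(0,1)$, and $\inf\lambda>0$. The field $b$ is bounded and continuous. The $d\times d$ matrix $\sigma$ is $C^1$ and bounded together with its derivatives, and $a$ is uniformly positive definite.

By Girsanov's theorem, (1) has a weak solution, unique in law.

Put $F_u=\nabla u/\lambda$, and define the distribution $a:\nabla F=\nabla\cdot(aF)-(\nabla\cdot a)\cdot F$. Let
$$\mathcal D=\{u\in C^1:\ \nabla u\in C^\alpha,\ a:\nabla F_u\in C_b\},\qquad Lu=\frac{a:\nabla F_u}{2\lambda}+b\cdot F_u,$$
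and $|u|_{\mathcal D}=\|\nabla u\|_\alpha+\|Lu\|_\infty$. An *$L$-diffusion* is a continuous process $q$ with $q_0=x_0$ such that $u(q_t)-\int_0^tLu(q_s)ds$ is a martingale for every bounded $u\in\mathcal D$. This gives a meaning to (2) and (3) without differentiating $\lambda$.

Throughout, $\tau$ is an independent exponential time of mean one, and
$$\varepsilon=\sqrt\mu,\qquad \omega=\omega(\varepsilon)=\varepsilon+\sup_{|x-y|\le\varepsilon}|\lambda(x)-\lambda(y)|,\qquad \eta=\eta(\varepsilon)=\varepsilon^\alpha+\omega^2\varepsilon^{\alpha-1}.$$

**Theorem 1.** *Assume (H).*

*(a) For every $u\in\mathcal D$ and $T>0$,*
$$\mathbb E\sup_{t\le T}\Big|u(q^\mu_t)-u(x_0)-\int_0^tLu(q_s^\mu)\,ds-\int_0^tF_u(q^\mu_s)\cdot\sigma(q^\mu_s)\,dW_s\Big|\le C_T\,\eta\,|u|_{\mathcal D}.$$

*(b) Suppose $\liminf_{\varepsilon\to0}\eta=0$. Then the $L$-diffusion $q$ exists and is unique in law. Along every sequence with $\eta\to0$, $q^\mu\to q$ in law in $C([0,\infty);\mathbb R^d)$. Moreover, $d_{TV}(q^\mu_\tau,q_\tau)\le C\eta$.*

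*In particular, $q^\mu\to q$ in law as $\mu\to0$ whenever $\omega(r)=o(r^{1/3})$. If $\alpha>1/3$, then*
$$d_{TV}(q^\mu_\tau,q_\tau)\le C\mu^{\min(3\alpha-1,\,\alpha)/2}.$$

**Theorem 2.** *Let $d\ge2$, $b=0$, $\sigma=I$, $x_0=p=0$ and $0<\alpha<1/2$. There is a friction $\lambda$, arbitrarily close to $1$ in $C^\alpha$ and with $\liminf\eta=0$, such that for some unit vector $\xi$, some $c_0>0$ and some $\mu_n\to0$,*
$$\big|\mathbb Ee^{i\xi\cdot q_\tau^{\mu_n}}-\mathbb Ee^{i\xi\cdot q_\tau}\big|\ge c_0\min\big(1,\mu_n^{(3\alpha-1)/2}\big). \tag{4}$$
*Thus the rate in Theorem 1 is optimal for $1/3<\alpha<1/2$, and $q^\mu$ has no limit in law for $\alpha\le1/3$. For $\alpha<1/3$, moreover, $\xi\cdot q_t^{\mu_n}\to+\infty$ in probability for every $t>0$.*

The restriction $d\ge2$ is necessary. For $d=1$, $b=0$ and $\sigma=1$, the identity $\mu\dot q^\mu_t+\int_{x_0}^{q_t^\mu}\lambda=\mu p+W_t$ gives convergence with no regularity of $\lambda$.

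If $\lambda\in C_b^1$, we may take $u=x_i$ in (a), so $q^\mu$ approximately solves the limiting Itô equation with the same $W$. For rough $\lambda$ we claim convergence in law only. Matrix friction is not treated.

### Method

The following heuristic explains the exponent. In one velocity relaxation time $\varepsilon^2$, the particle travels a distance $\varepsilon$, over which the friction varies by $\omega$. An effect of order $\omega^n$ can therefore create a drift $\omega^n/\varepsilon$. We show that the orders $n=1,2$ create no extra drift, while the order $n=3$ does.

We use perturbed test functions [PSV], frozen coefficients, and coordinates of Zvonkin type [Z]. The cubic threshold and the lacunary counterexample are analogous to those for Onsager's conjecture [CET, E]. Currents caused by a nonuniform temperature together with a potential are well known in physics [BB]. Here there is no potential.

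## 2. Preliminaries

### Scaling

Put $v_t=\varepsilon\dot q^\mu_t$, $D=\varepsilon\nabla_x$ and $N=v\cdot\nabla_v$. The generator $\mathcal L$ of $(q^\mu,v)$ is given by
$$\varepsilon^2\mathcal L=v\cdot D+\tfrac12a:\nabla_v^2-\lambda N+\varepsilon b\cdot\nabla_v .$$
Since $\varepsilon^2\mathcal L|v|^{2n}\le C_n-c_n|v|^{2n}$, all moments of $v_t$ are bounded uniformly in $t$ and $\varepsilon$. Itô's formula and Doob's inequality also give $\mathbb E\sup_{t\le T}|v_t|^{2n}\le C_{n,T}\varepsilon^{-2}$. Taking $n$ large and using Jensen's inequality, we get
$$\mathbb E\sup_{t\le T}(1+|v_t|)^m\le C_{m,T}\,\varepsilon^{\alpha-1}\quad\text{for every }m. \tag{5}$$

We write $f=O(A)$ if $|f|\le CA(1+|v|)^m$, with $C,m$ independent of $x$, $\varepsilon$, $t$ and the frozen parameters introduced below.

### Elliptic estimates

The operator $2\lambda L$ is in divergence form, with $C^\alpha$ principal coefficients $a/\lambda$ and a bounded drift. We use the following standard fact.

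**(E)** *For $\kappa>0$, $f\in C_b$ and $G\in C^\alpha$, the equation $2\lambda(\kappa u-Lu)=f+\nabla\cdot G$ has a unique weak solution $u\in C^{1+\alpha}$, and*
$$\|u\|_\infty\le C(\|f\|_\infty+\|G\|_\infty),\qquad \|u\|_{1+\alpha}\le C(\|f\|_\infty+\|G\|_\alpha).$$
*The constant depends only on $\kappa,d,\alpha$ and the bounds in (H).*

For large $\kappa$, solve on expanding balls and test against $ue^{-|x-z|}$ to obtain uniform local $L^2$ bounds. Then apply the local boundedness and Schauder estimates [GT, Theorem 8.17 and §8.11]. The maximum principle gives $\|(\kappa-L)^{-1}\|_{C_b\to C_b}\le1/\kappa$, so a Neumann series covers all $\kappa>0$.

### Frozen coefficients

Let $\vartheta=(\theta,M)$ range over a fixed, sufficiently large compact set of positive numbers $\theta$ and positive definite matrices $M$. Put
$$\mathcal A=\mathcal A_\vartheta=v\cdot D+\tfrac12M:\nabla_v^2-\theta N .$$
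Let $\Pi=\Pi_\vartheta$ denote averaging in $v$ against the centred Gaussian law of covariance $M/2\theta$. Define
$$r=r_t=\frac{1-e^{-\theta t}}\theta,\qquad s=s_t=\int_0^tr_{t'}^2\,dt'\asymp t^3\wedge t,\qquad H_s=\exp\big(\tfrac s2M:D^2\big).$$

The semigroup of $\mathcal A$ is
$$P_tf(x,v)=\mathbb Ef\big(x+\varepsilon(rv+X_t),\,e^{-\theta t}v+V_t\big).$$
Here $(X_t,V_t)$ is centred Gaussian with covariance $\Sigma_t\otimes M$, where $\Sigma_t=\int_0^t(r_{t'},e^{-\theta t'})^{\otimes2}dt'$. If $f$ depends only on $x$, then $P_tf=H_sf(x+\varepsilon rv)$.

We have $\Sigma_t\asymp\operatorname{diag}(s,t\wedge1)$ and $\pm\partial_\theta\Sigma_t\le C\Sigma_t$. Differentiating the Gaussian kernel therefore gives, for $f=O(1)$ and $k\ge0$,
$$D^kP_tf,\quad D^k\partial_\vartheta P_tf,\quad (t\wedge1)^{1/2}D^k\nabla_vP_tf\ =\ O(s^{-k/2}). \tag{6}$$

Let $\lambda^\varepsilon$ be a mollification of $\lambda$ at scale $\varepsilon$, and put $\vartheta(x)=(\lambda^\varepsilon(x),a(x))$. Then
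$$|\lambda-\lambda^\varepsilon|+|D\lambda^\varepsilon|\le C\omega,\qquad |Da|\le C\varepsilon,\qquad \varepsilon\le\omega\le C\varepsilon^\alpha .$$
For a function $\Phi(\vartheta,x,v)$, write $\overline\Phi(x,v)=\Phi(\vartheta(x),x,v)$.

Call $\Phi$ *admissible* if $\Phi$, $\partial_\vartheta\Phi$, $\nabla_v\Phi$ and the distribution $\mathcal A\Phi$ are jointly continuous functions. For admissible $\Phi$, Itô's formula $d\overline\Phi=\mathcal L\overline\Phi\,dt+\varepsilon^{-1}\nabla_v\overline\Phi\cdot\sigma\,dW$ holds, with
$$\varepsilon^2\mathcal L\overline\Phi=\overline{\mathcal A\Phi}-(\lambda-\lambda^\varepsilon)N\overline\Phi+(v\cdot D\vartheta)\cdot\overline{\partial_\vartheta\Phi}+\varepsilon b\cdot\nabla_v\overline\Phi . \tag{7}$$
To justify this, first mollify $\Phi$ in $x$, which commutes with $\mathcal A_\vartheta$. The result is $C^1$, so its mollifications in $v$ converge locally uniformly together with all the terms in (7). Remove the two mollifications in reverse order.

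## 3. Proof of Theorem 1

### 3.1 The first corrector

For $u\in\mathcal D$, put $F=F_u$, $h=a:DF$ and $A_u=\varepsilon^\alpha\|F\|_\alpha+\|h\|_\infty$. Define
$$\psi=\int_0^\infty\theta e^{-\theta t}\,v\cdot P_tF\,dt,\qquad \psi_1=\int_0^\infty\frac{1-\theta^2r^2}{2\theta}P_th\,dt,\qquad U_u=u+\varepsilon(\overline\psi-\overline{\psi_1}).$$

**Lemma 1.** *The functions $\psi$ and $\psi_1$ are admissible, and*
$$U_u-u=O(\varepsilon\|F\|_\infty+\varepsilon A_u),\qquad \varepsilon^{-1}\nabla_vU_u=F+O(A_u),$$
$$\varepsilon\mathcal LU_u=\varepsilon Lu+\mathcal E_u+O(\varepsilon A_u+\omega\|h\|_\infty),$$
*where*
$$\mathcal E_u=(\lambda-\lambda^\varepsilon)(v\cdot F-N\overline\psi)+(v\cdot D\lambda^\varepsilon)\,\overline{\partial_\theta\psi}=O(\omega A_u).$$

*Proof.* Hölder continuity gives $P_tF-F=O(A_u(1+t))$ and $|D^kH_sF|\le CA_us^{(\alpha-k)/2}$ for $k\ge1$. Also $rs^{-1/2}\le Ct^{-1/2}$, $|\partial_\theta r|\le Cr$ and $|\partial_\theta s|\le Cs$. The weights in both integrals decay exponentially. Hence
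$$\psi-v\cdot F,\ \ \nabla_v\psi-F,\ \ \partial_\vartheta\psi=O(A_u),\qquad \psi_1,\ \nabla_v\psi_1,\ \partial_\vartheta\psi_1=O(\|h\|_\infty). \tag{8}$$

The product rule gives
$$\mathcal A(e^{-\theta t}v\cdot P_tF)=\partial_t(e^{-\theta t}v\cdot P_tF)+e^{-\theta t}r\,M:DP_tF.$$
Integrate this in $t$, and integrate by parts in $\mathcal A\psi_1$. We obtain
$$\mathcal A(\psi-\psi_1)=-\theta v\cdot F+\frac h{2\theta}+\int_0^\infty\theta e^{-\theta t}r\,(M:DP_tF-P_th)\,dt. \tag{9}$$
All these integrals converge locally uniformly, which proves admissibility.

Fix $x$ and take $\vartheta=\vartheta(x)$. With $F(x)$ and $M=a(x)$ held constant, we have the distributional identity
$$M:DF-h=D\cdot\big[(M-a)(F-F(x))\big]+(D\cdot a)\cdot(F-F(x)).$$
At the point $x+\varepsilon y$, both the bracket and the last term are bounded by $C\varepsilon A_u(1+|y|^2)$. So at $(x,v)$,
$$M:DP_tF-P_th=O\big(\varepsilon A_u(1+s^{-1/2})(1+t)\big),$$
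and the integral in (9) is $O(\varepsilon A_u)$.

Finally, $\varepsilon\mathcal Lu=\lambda v\cdot F$ and $\varepsilon Lu=h/2\lambda+\varepsilon b\cdot F$. The lemma follows from (7), (8) and (9). ∎

The error $\mathcal E_u/\varepsilon$ is $O(\varepsilon^{2\alpha-1})$, which is small only for $\alpha>1/2$. The next lemma is the cancellation that lets us go below $1/2$.

### 3.2 The quadratic error averages to a divergence

**Lemma 2.** *If $|u|_{\mathcal D}\le1$, there is a $C^1$ vector field $G(x)=O(\omega\varepsilon^\alpha)$ such that*
$$\overline{\Pi\mathcal E_u}=D\cdot G+O(\varepsilon\omega+\omega^2\varepsilon^\alpha).$$

*Proof.* Here $\|h\|_\infty\le C\varepsilon$ and $A_u\le C\varepsilon^\alpha$. Put $\tilde D=MD$. Fix $x$ and take $\vartheta=\vartheta(x)$. We have
$$\tilde D\cdot F=D\cdot(aF)+D\cdot((M-a)F).$$
The first term is $O(\varepsilon)$, and $|M-a(x+\varepsilon y)|\le C\varepsilon|y|$. Therefore
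$$|D^k\,\tilde D\cdot H_{\bar s}F(x)|\le C\varepsilon\,\bar s^{-k/2}\qquad(\bar s>0,\ k\ge0). \tag{10}$$

Substitute $\rho=1-e^{-\theta t}$, and put $S(\rho)=\int_0^\rho z^2(1-z)^{-1}dz$. Then
$$\psi=\int_0^1J\,d\rho,\qquad J=v\cdot H_sF(x+\varepsilon rv),\qquad r=\rho/\theta,\quad s=S(\rho)/\theta^3 .$$
Every positive power of $S$ is integrable on $(0,1)$. Regarding $r$ and $s$ as independent variables in $J$, we have
$$NJ=(1+r\partial_r)J,\qquad \theta\,\partial_\theta J=-(r\partial_r+3s\partial_s)J.$$
With $\bar s=s+r^2/2\theta$, Gaussian integration by parts gives
$$\Pi J=\frac r{2\theta}\tilde D\cdot H_{\bar s}F,\qquad \Pi[vJ]=\frac1{2\theta}MH_{\bar s}F+\frac{r^2}{4\theta^2}\tilde D(\tilde D\cdot H_{\bar s}F).$$

By (10), the two terms containing $\tilde D\cdot H_{\bar s}F$ are $O(\varepsilon)$ at $x$. They remain so after applying $r\partial_r$ or $s\partial_s$. Since $\partial_{\bar s}H_{\bar s}=\frac12(D\cdot\tilde D)H_{\bar s}$, we conclude that, at $x$,
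$$\Pi[N\psi]=O(\varepsilon),\qquad \Pi[v\,\partial_\theta\psi]=(D\cdot\tilde D)Z+O(\varepsilon),$$
where
$$Z=-\frac1{4\theta^2}\int_0^1\Big(3s+\frac{r^2}\theta\Big)MH_{\bar s}F\,d\rho .$$

Let $\Omega_{ij}=\tilde D_jZ_i-\tilde D_iZ_j$. By the bounds on $D^kH_{\bar s}F$, this is $C^1$ in $(\vartheta,x)$, and $\Omega,\partial_\vartheta\Omega=O(\varepsilon^\alpha)$. By (10), $\tilde D_i(D\cdot Z)=O(\varepsilon)$ at $x$. Summing over repeated indices, we get $(D\cdot\tilde D)Z_i=D_j\Omega_{ij}+O(\varepsilon)$. Thus
$$\overline{\Pi\mathcal E_u}=D_i\lambda^\varepsilon\;\overline{D_j\Omega_{ij}}+O(\varepsilon\omega).$$

Take $G_j=D_i\lambda^\varepsilon\,\overline{\Omega_{ij}}$. In $D\cdot G$, the term $D_iD_j\lambda^\varepsilon\,\overline{\Omega_{ij}}$ vanishes by antisymmetry. The term in which $D_j$ falls on $\vartheta(x)$ is $O(\omega^2\varepsilon^\alpha)$. ∎

### 3.3 Removing the dependence on velocity

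**Lemma 3.** *Let $f(x,v)=O(1)$ be continuous. There are an admissible $\Psi$ and a continuous $K(\vartheta,x)$ such that*
$$\mathcal A\Psi=K-f,\qquad K,\ \Psi,\ \nabla_v\Psi,\ \partial_\vartheta\Psi=O(1).$$

*Proof.* Write $f\sim f'$ if $f-f'=\mathcal A\Psi$ for an admissible $\Psi$ satisfying these bounds. Let $\mathcal S$ be the class of smooth functions all of whose derivatives in $\partial_\vartheta,D,\nabla_v$ are $O(1)$.

By (6), the corrector $\int_0^1P_tf\,dt$ shows that $f\sim P_1f$. Moreover, $P_1f\in\mathcal S$.

Let $Q_t$ be the Ornstein–Uhlenbeck semigroup generated by $\frac12M:\nabla_v^2-\theta N$. For $f'\in\mathcal S$, Mehler's formula shows that $Q_tf'-\Pi f'$ and all its derivatives decay exponentially in $t$. So $\chi=\int_0^\infty(Q_tf'-\Pi f')dt$ lies in $\mathcal S$, and
$$f'=\Pi f'+D\cdot(v\chi)-\mathcal A\chi .$$
Since $D$ commutes with $\mathcal A$, we may apply this identity again to the components of $v\chi$, and then once more. This gives
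$$f\sim K+\sum_{|\beta|=3}D^\beta f_\beta,$$
with $K,f_\beta\in\mathcal S$ and $K$ independent of $v$.

Finally, $D^\beta f_\beta=-\mathcal A\int_0^\infty P_tD^\beta f_\beta\,dt$. For $t\le1$, apply (6) to $D^\beta f_\beta$ with $k=0$. For $t\ge1$, apply it to $f_\beta$ with $k=3$, which gives the integrable bound $t^{-3/2}$. Thus $D^\beta f_\beta\sim0$. ∎

### 3.4 The test function

**Proposition.** *If $|u|_{\mathcal D}\le1$, there are $\phi=\overline\Phi$ with $\Phi$ admissible, and $w(x)$ with $\|w\|_\infty\le C\varepsilon^\alpha$, such that*
$$\phi=u+w+O(\varepsilon),\qquad \varepsilon^{-1}\nabla_v\phi=F_u+O(\varepsilon^\alpha),\qquad \mathcal L\phi=Lu+O(\eta).$$

*Proof.* Put $B=\omega\varepsilon^\alpha$. Note that $\varepsilon\eta=\varepsilon^{1+\alpha}+\omega B\le CB$ and $\varepsilon\omega\le C\varepsilon\eta$. Lemma 1 gives
$$\varepsilon\mathcal LU_u=\varepsilon Lu+\mathcal E_u+O(\varepsilon\eta),\qquad \mathcal E_u=O(B). \tag{11}$$
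Lemma 3 provides $\Psi$ and $K$ with $\mathcal A\Psi=K-\mathcal E_u$ and all bounds $O(B)$. By (7),
$$\varepsilon\mathcal L(\varepsilon\overline\Psi)=\overline K-\mathcal E_u+O(\varepsilon\eta). \tag{12}$$

It remains to remove $\overline K$. Applying $\Pi$ to the equation for $\Psi$ gives $K=\Pi\mathcal E_u+D\cdot\Pi[v\Psi]$ for each fixed $\vartheta$. Substitute $\vartheta=\vartheta(x)$. The chain rule, justified by mollification in $x$, adds an error $O(\omega B)$. With Lemma 2 we get
$$\overline K=D\cdot G_0+O(\varepsilon\eta),\qquad G_0=G+\overline{\Pi[v\Psi]}.$$
Both $G_0$ and $D\cdot G_0$ are continuous and $O(B)$.

Put $\varphi=D\cdot(2\lambda^\varepsilon G_0)$. Then $\varphi$ is continuous, $\varphi=O(B)$, and $\varphi=2\lambda\overline K+O(\varepsilon\eta)$. We can also write $\varphi=D\cdot G_1$ with the more regular field
$$G_1=e^{\varepsilon^2\Delta}(2\lambda^\varepsilon G_0)-\int_0^1De^{t\varepsilon^2\Delta}\varphi\,dt.$$
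Heat kernel bounds give
$$\|G_1\|_\alpha\le C\varepsilon^{-\alpha}B\Big(1+\int_0^1t^{-(1+\alpha)/2}dt\Big)\le C\omega.$$

Use (E) to solve $2\lambda(w-Lw)=\nabla\cdot G_1=\varphi/\varepsilon$. Then $\|w\|_{1+\alpha}\le C\omega$ and $w\in\mathcal D$, and
$$\varepsilon Lw=\varepsilon w-\varphi/2\lambda=-\overline K+O(\varepsilon\eta).$$
In particular $A_w\le CB$, so $\mathcal E_w=O(\omega B)$. Lemma 1, applied to $w$, gives
$$\varepsilon\mathcal LU_w=-\overline K+O(\varepsilon\eta). \tag{13}$$

Set $\phi=U_u+\varepsilon\overline\Psi+U_w$ and add (11), (12) and (13). The bounds on $\phi$ and $\nabla_v\phi$ follow from Lemmas 1 and 3. ∎

### 3.5 Conclusion

Part (a) follows from Itô's formula for $\phi$, the moment bounds, (5) and Doob's inequality. We now prove (b).

*Tightness.* For $\kappa\ge1$, solve $2\lambda(\kappa z-Lz)=2\lambda Lx_i$. The right side has the form allowed in (E). The function $\kappa^{1/2}z(\kappa^{-1/2}\,\cdot)$ solves the same equation with $\kappa=1$ and rescaled coefficients, which satisfy (H) with the same bounds. Hence $\|z\|_\infty\le C\kappa^{-1/2}$.

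The function $u=x_i+z$ lies in $\mathcal D$, since $Lu=\kappa z$. By (a), $u(q^\mu)$ is tight along any sequence with $\eta\to0$. It is uniformly within $C\kappa^{-1/2}$ of the $i$th coordinate of $q^\mu$. As $\kappa$ is arbitrary, $q^\mu$ is tight.

*Identification.* By (a), every limit point is an $L$-diffusion. For any solution of the martingale problem, with any initial law, and any $f\in C_b$,
$$\int_0^\infty e^{-\kappa t}\,\mathbb Ef(q_t)\,dt=\mathbb E\,(\kappa-L)^{-1}f(q_0).$$
This determines the one-dimensional marginals, and hence the law [EK, Theorem 4.4.2].

*Rate.* Let $f\in C_b$ with $\|f\|_\infty\le1$, and put $u=(1-L)^{-1}f$. Then $|u|_{\mathcal D}\le C$ and $u(x_0)=\mathbb Ef(q_\tau)$. Itô's formula for $e^{-t}\phi$ gives
$$\phi(x_0,v_0)=\mathbb E(\phi-\mathcal L\phi)(q^\mu_\tau,v_\tau). \tag{14}$$
By the Proposition, $|u(x_0)-\mathbb Ef(q^\mu_\tau)|\le C\eta$.

For the last two assertions of the theorem, take $\alpha=1/3$ in the first, and use $\omega\le C\varepsilon^\alpha$ in the second. ∎

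## 4. Proof of Theorem 2

From now on $b=0$ and $\sigma=I$.

### 4.1 A cubic drift

In the variable $y=x/\varepsilon$, the frozen operator is $\mathcal A_\theta=v\cdot\nabla_y+\frac12\Delta_v-\theta N$. We take $\theta\in[\frac12,2]$. Let $\mathcal T$ be the class of trigonometric polynomials in $y$ whose coefficients are smooth in $(\theta,v)$, with all derivatives of polynomial growth. Let $\langle f\rangle$ be the mean in $y$ of $\Pi f$.

The operator
$$Rf=\int_0^\infty(P_tf-\langle f\rangle)\,dt$$
preserves $\mathcal T$, and $\mathcal A_\theta Rf=\langle f\rangle-f$. On the zero Fourier mode, this is the Ornstein–Uhlenbeck fact used in Lemma 3. On each other mode, $P_tf$ and its derivatives decay exponentially, because the conditional variance of $X_t$ given $V_t$ grows linearly.

For a real trigonometric polynomial $g(y)$ of mean zero, define the vectors
$$\chi_0=v/\theta,\qquad \chi_j=-R(gN\chi_{j-1}),\qquad c_j(\theta)=-\langle gN\chi_{j-1}\rangle\qquad(j=1,2,3).$$
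Then $\chi=\sum_{j=0}^3\delta^j\chi_j$ satisfies
$$(\mathcal A_\theta-\delta gN)\chi=-v+\delta c_1+\delta^2c_2+\delta^3c_3-\delta^4gN\chi_3. \tag{15}$$

**Lemma 4.** *We always have $c_1=c_2=0$. If $d\ge2$, then $g$ can be chosen so that $|c_3(1)|=1$.*

*Proof.* Clearly $c_1=0$.

**Step 1: $c_2=0$.** Fix $e\in\mathbb R^d$ and a frequency $l\ne0$. Let $\pi_l$ be the projection onto $l^\perp$, and put $\zeta=\pi_le$. Since $\mathcal A_\theta e^{il\cdot y}=i(l\cdot v)e^{il\cdot y}$, we have
$$NR(e^{il\cdot y}\,l\cdot v)=0. \tag{16}$$
For the transverse part,
$$P_t(e^{il\cdot y}\zeta\cdot v)=e^{-\theta t}(\zeta\cdot v)\,e^{il\cdot(y+rv)-s|l|^2/2}.$$
Hence $NR(e^{il\cdot y}\,e\cdot v)=e^{il\cdot y}n_l(v)$, where $n_l$ is $\zeta\cdot v$ times a function of $l\cdot v$. By reflection symmetry, $\Pi[\beta n_l]=0$ for every radial polynomial $\beta$. Taking $\beta=1$ proves $c_2=0$.

**Step 2: a formula for $c_3(1)$.** Let $\theta=1$. Then
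$$n_l=(\zeta\cdot v)\int_0^1(1+i\rho\,l\cdot v)\,e^{i\rho l\cdot v-S(\rho)|l|^2/2}\,d\rho .$$
Put $Y=2|v|^2-d$, so that $\Pi[Nf]=\Pi[Yf]$. The adjoint $P_t^*$ for the bilinear pairing $\langle ff'\rangle$ is $P_t$ conjugated by $v\mapsto-v$. Since $\operatorname{Cov}(X_t,V_t)=\frac12\rho^2I$,
$$P_t^*(e^{ik\cdot y}Y)=e^{ik\cdot(y-\rho v)-S(\rho)|k|^2/2}\Big[(1-\rho)^2Y-2i(1-\rho)\rho^2\,k\cdot v-\tfrac12\rho^4|k|^2\Big].$$
For $k\neq0$, integrate with $dt=d\rho/(1-\rho)$. Integrate the last term by parts, using $S'=\rho^2/(1-\rho)$. This gives
$$\big\langle e^{ik\cdot y}NR(e^{-ik\cdot y}f(v))\big\rangle=\Pi[m_kf],$$
where
$$m_k=\int_0^1\big[(1-\rho)Y-2\rho-i\rho^2k\cdot v\big]e^{-i\rho k\cdot v-S(\rho)|k|^2/2}\,d\rho .$$
Since $c_3(1)=-\langle gNR\,gNR(gv)\rangle$, we obtain
$$e\cdot c_3(1)=-\sum_{k+k'+l=0}\hat g_k\hat g_{k'}\hat g_l\;\Pi[m_kn_l]. \tag{17}$$

**Step 3: small frequencies.** Taylor expansion gives
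$$m_k=\beta_0+i(k\cdot v)\beta_1+|k|^2\beta_2-\tfrac1{24}(k\cdot v)^2Y+O(|k|^3),$$
$$n_l=(\zeta\cdot v)\big[1+il\cdot v+\gamma_1(l\cdot v)^2+\gamma_2|l|^2+O(|l|^3)\big],$$
where the $\beta_j$ are real radial polynomials and the $\gamma_j$ are real constants.

The vector $\Pi[m_kv]$ is parallel to $k$ by symmetry and orthogonal to $k$ by (16), so it vanishes. Together with Step 1, this gives
$$\Pi[m_kn_l]=\Pi[(m_k-\beta_0)(n_l-\zeta\cdot v)].$$
For the quartic $Q=(k\cdot v)^2(\zeta\cdot v)(l\cdot v)$, Wick's formula and $\zeta\cdot l=0$ give
$$\Pi[YQ]=4\Pi Q=2(k\cdot\zeta)(k\cdot l).$$
The quadratic term of the product is odd in $v$, and the $\beta_2$ term vanishes because $\zeta\cdot l=0$. By rotation invariance, the remaining cubic terms are multiples of $(k\cdot\zeta)|l|^2$. So, for a constant $C_d$,
$$\Pi[m_kn_l]=i(k\cdot\zeta)\Big(C_d|l|^2-\frac{k\cdot l}{12}\Big)+O\big((|k|+|l|)^4\big). \tag{18}$$

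**Step 4: the choice of $g$.** Take
$$g(y)=\sum_{j=1}^3\sin(k_j\cdot y),\qquad k_1=\kappa e_1,\quad k_2=\kappa e_2,\quad k_3=-\kappa(e_1+e_2).$$
The triples in (17) are the permutations of $\pm(k_1,k_2,k_3)$, and the corresponding products of Fourier coefficients are $\pm i/8$. The terms with $C_d$ cancel, because $\pi_l(k+k')=0$. Hence
$$c_3(1)=-\frac1{48}\sum_{i\ne j}(k_i\cdot k_j)\,\pi_{k_j}k_i+O(\kappa^4).$$
The indices $j=1,2,3$ contribute $\kappa^3e_2$, $\kappa^3e_1$ and $0$ to the sum, respectively. Therefore
$$c_3(1)=-\frac{\kappa^3}{48}(e_1+e_2)+O(\kappa^4),$$
which is nonzero for small $\kappa>0$. Multiply $g$ by a constant to normalise it. ∎

Fix this $g$, and write $c=c_3$ and $\xi=c(1)$. Let $L_\Lambda$ denote the operator (3) with friction $\Lambda$.

### 4.2 One oscillating layer

For $\gamma\in(0,1)$, put $\delta=\gamma\varepsilon^\alpha$ and $\nu=\delta^3/\varepsilon=\gamma^3\varepsilon^{3\alpha-1}$.

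**Lemma 5.** *Let $\Lambda:\mathbb R^d\to[\frac12,2]$ and $u$ be smooth, with bounded derivatives of all positive orders. Suppose that $|\lambda-\Lambda-\delta g(\cdot/\varepsilon)|\le\varepsilon^2$. Then there is a smooth $\phi$ with $\phi-u=O(\varepsilon)$, $\nabla_v\phi=O(\varepsilon)$ and*
$$\mathcal L\phi=L_\Lambda u+\nu\,c(\Lambda)\cdot\nabla u+O(\delta+\varepsilon+\delta\nu).$$
*The constants depend on $\Lambda$ and $u$, but not on $\varepsilon$ or $\lambda$.*

*Proof.* With $F=\nabla u/\Lambda$, set
$$\phi=u+\varepsilon\,\chi(\Lambda(x),x/\varepsilon,v)\cdot\nabla u+\frac{\varepsilon^2}{2\Lambda}\,v\otimes v:\nabla F .$$
On functions of $(x,y,v)$, evaluated at $y=x/\varepsilon$,
$$\mathcal L=\varepsilon^{-2}(\mathcal A_{\Lambda(x)}-\delta gN)+\varepsilon^{-1}v\cdot\nabla_x+O(1)N.$$
By (15) and Lemma 4, the first two terms of $\phi$ contribute
$$\nu\,c(\Lambda)\cdot\nabla u+v\otimes v:\nabla F+O(\delta+\varepsilon+\delta\nu).$$
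The third term contributes $L_\Lambda u-v\otimes v:\nabla F+O(\delta+\varepsilon)$. ∎

Because $\alpha<1/2$, we have $\delta+\varepsilon+\delta\nu=o(\nu)$ as $\varepsilon\to0$.

### 4.3 The counterexample

Define
$$\lambda_n(x)=1+\gamma\sum_{j=1}^n\varepsilon_j^\alpha\,g(x/\varepsilon_j),\qquad \lambda=\lim_{n\to\infty}\lambda_n,\qquad \mu_n=\varepsilon_n^2,$$
where $\varepsilon_1\le1$ and $\varepsilon_{j+1}\le\varepsilon_j/2$. Since $\sum_j\varepsilon_j^\alpha\min(1,t/\varepsilon_j)\le Ct^\alpha$, we have
$$\|\lambda_n-1\|_\alpha+\|\lambda-1\|_\alpha\le C\gamma$$
for every such sequence. We fix $\gamma$ small, so that in particular all these functions take values in $[\frac12,2]$. The moment bounds for $v$ and the constants in (E) are then uniform.

Let $\delta_n,\nu_n$ correspond to $\varepsilon_n$. Put $f(x)=\sin(\xi\cdot x)$ and $u_n=(1-L_{\lambda_{n-1}})^{-1}f$. By elliptic regularity, $u_n$ is smooth with bounded derivatives. Choose the scales inductively as follows.

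1. Given $\lambda_{n-1}$, consider Lemma 5 with $\Lambda=\lambda_{n-1}$, for $u=u_n$ and for $u=\xi\cdot x$. Take $\varepsilon_n$ so small that $\phi-u$ and the error in $\mathcal L\phi$, evaluated along the process, have $L^2$ norm at most $\nu_n/n$ at all times.
2. If $\alpha<1/3$, then $\nu\to\infty$ as $\varepsilon\to0$. In this case require the same bound for $L_{\lambda_{n-1}}u$ and $\varepsilon_n^{-1}\nabla_v\phi$, with $u=\xi\cdot x$.
3. Pick $\varepsilon_n'\le\varepsilon_n^2$ with $\|\nabla\lambda_n\|_\infty\le(\varepsilon_n')^{-1/2}$. Require $\varepsilon_{n+1}$ to be so small that $\|\lambda-\lambda_n\|_\infty\le\varepsilon_n'$.

Condition 3 guarantees the hypothesis of Lemma 5. It also gives $\omega(\varepsilon_n')\le4(\varepsilon_n')^{1/2}$, so $\eta(\varepsilon'_n)\to0$. By Theorem 1, the $L$-diffusion $q$ exists, and $q^\mu\to q$ in law along $\mu=(\varepsilon_n')^2$.

**Proof of (4).** Let $\Lambda,\Lambda'$ be two of the frictions above. Let $u,u'$ be their resolvents at $\kappa=1$, applied to the same $f_0\in C_b$ with $\|f_0\|_\infty\le1$. Then
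$$2\Lambda(1-L_\Lambda)(u-u')=2(\Lambda-\Lambda')(f_0-u')+\nabla\cdot\big((1/\Lambda-1/\Lambda')\nabla u'\big).$$
By (E),
$$\|u-u'\|_\infty\le C\|\Lambda-\Lambda'\|_\infty,\qquad \|u-u'\|_{1+\alpha}\le C\|\Lambda-\Lambda'\|_\alpha .$$
For friction $1$, the resolvent multiplies $e^{i\xi\cdot x}$ by $2/3$. Consequently, uniformly in $n$,
$$c(\lambda_{n-1})\cdot\nabla u_n=\tfrac23\cos(\xi\cdot x)+O(\gamma),\qquad \mathbb E\cos(\xi\cdot q_\tau)=\tfrac23+O(\gamma),$$
$$u_n(0)=\mathbb Ef(q_\tau)+O(\delta_n).$$

Apply (14) to the test function that Lemma 5 associates with $u_n$. This gives
$$\mathbb Ef(q^{\mu_n}_\tau)-\mathbb Ef(q_\tau)=\nu_n\Big[\tfrac23\,\mathbb E\cos(\xi\cdot q_\tau^{\mu_n})+O(\gamma)+o(1)\Big].$$
Let $\Delta_n$ be the left side of (4). For $\gamma$ small and $n$ large,
$$\Delta_n\ge\nu_n\big(\tfrac49-\tfrac23\Delta_n-C\gamma-o(1)\big)\ge\nu_n\big(\tfrac13-\Delta_n\big).$$
Thus $\Delta_n\ge\nu_n/(3+3\nu_n)$. This is (4), after discarding finitely many $n$.

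**No limit for $\alpha\le1/3$.** The laws of $q^\mu$ converge to that of $q$ along $(\varepsilon_n')^2$. By (4), they do not converge to it along $\mu_n$.

**Escape for $\alpha<1/3$.** Apply Itô's formula to the test function for $u=\xi\cdot x$. By conditions 1 and 2,
$$\nu_n^{-1}\,\xi\cdot q_t^{\mu_n}-\int_0^t\xi\cdot c\big(\lambda_{n-1}(q_s^{\mu_n})\big)\,ds\longrightarrow0\quad\text{in }L^2 .$$
For small $\gamma$ the integrand is at least $1/2$, and $\nu_n\to\infty$. Hence $\xi\cdot q_t^{\mu_n}\to+\infty$ in probability. ∎
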